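# Equivariant Lyapunov maps for real cohomology classes: rank three is the threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marty proved that an integral class α is quasi-Lyapunov for a flow if and only if the associated cover carries an equivariant Lyapunov map. For real classes he proved one implication and asked for a converse. We show that the equivalence holds whenever α has rank at most 3 or the manifold has dimension at most 2. For every other class on a closed smooth manifold, it fails for some smooth flow. We also give equivalences valid in all ranks. One ingredient is that a smooth closed 1-form on a closed manifold is exact near its zero set.

## 1. Introduction

Let $\varphi$ be a continuous flow on a compact connected manifold $M$, and let $\alpha\in H^1(M;\mathbb R)$. The group $\Gamma=H_1(M;\mathbb Z)/\ker\alpha$ is free abelian. Its rank $r$ is the *rank* of $\alpha$. We view $\alpha$ as a linear form on $V=\Gamma\otimes\mathbb R$ that is injective on $\Gamma$.

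Let $\pi:\hat M\to M$ be the associated $\Gamma$-cover, with the lifted flow and a lifted invariant metric. Write $\hat K=\pi^{-1}(K)$. A function $f$ on $\hat M$ is *equivariant* if $f(gx)=f(x)+\alpha(g)$. All equivariant maps below are continuous, hence uniformly continuous.

An *$\varepsilon$-step* from $x$ to $y$ is a time $t\in[1,2]$ with $d(\varphi_tx,y)<\varepsilon$. Its *arc* is $\varphi_{[0,t]}x$. An *$\varepsilon$-chain* consists of one or more consecutive steps. Write $x\rightsquigarrow y$ if $y=\varphi_tx$ for some $t>0$, or if there is an $\varepsilon$-chain from $x$ to $y$ for every $\varepsilon$.

The recurrent set $\hat R=\{x:x\rightsquigarrow x\}$ is closed and invariant under $\varphi$ and $\Gamma$. Its projection $R$ is the *$\alpha$-recurrent set*. The relation $x\rightsquigarrow y\rightsquigarrow x$ divides $\hat R$ into *recurrence classes*.

- The class $\alpha$ is *quasi-Lyapunov* if, for some (equivalently, every) equivariant $f$, there are $\varepsilon,b>0$ such that no $\varepsilon$-chain raises $f$ by more than $b$.
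- A continuous function is *Lyapunov* if it is constant on each recurrence class, takes distinct values on distinct classes, and strictly decreases along the flow outside $\hat R$.
- It is *strongly Lyapunov* if, in addition, $x\rightsquigarrow y$ implies $f(x)>f(y)$ unless $y\rightsquigarrow x$.

These are the definitions of [M], with pseudo-orbits cut into steps.

### Previous results

Extending Conley's theorem [C], Marty [M] proved the following.

- For integral $\alpha$, hence for $r\le1$, an equivariant Lyapunov map exists if and only if $\alpha$ is quasi-Lyapunov.
- For every quasi-Lyapunov real class there is an equivariant strongly Lyapunov map $f$ with $f(\hat R)$ of measure zero. For a smooth vector field $X$, it can be chosen smooth with $Xf<0$ off $\hat R$.

He asks whether the second statement has a converse [M, Question 2]. He notes that he knows no counterexample with a strongly Lyapunov map [M, §5.4].

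Earlier, Farber, Kappeler, Latschev and Zehnder [FKLZ1, FKLZ2] studied Lyapunov 1-forms. A *smooth Lyapunov 1-form* for a closed invariant set $Y$ is a closed form $\omega$ such that $\omega(X)<0$ off $Y$, $\omega=0$ on $Y$, and $\omega$ is exact near $Y$. They characterised existence for $Y=R$ under two hypotheses: that $\alpha$ vanishes near $R$, and that the complement of $R$ in the chain recurrent set of $M$ is closed. Latschev [L] gave criteria for rational classes, and for isolated invariant sets near which $\alpha$ vanishes. Exactness near $Y$ was known to be redundant when the class is rational or $Y$ is a Euclidean neighbourhood retract [FKLZ2, Lemmas 1 and 2].

### New results

**Theorem A.**

1. *Suppose $r\le3$ or $\dim M\le2$. For every continuous flow, $\alpha$ is quasi-Lyapunov if and only if $\hat M$ carries an equivariant Lyapunov map.*
2. *Let $M$ be any closed smooth manifold with $\dim M\ge3$, and let $\alpha$ be any class with $r\ge4$. There is a $C^\infty$ vector field $X$ for which $\alpha$ is not quasi-Lyapunov, although there is an equivariant strongly Lyapunov map $F$ with $F(\hat R)$ of measure zero. If $\dim M\ge4$, one can also have $F\in C^\infty$ and $XF<0$ off $\hat R$.*

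Call a compact set $K\subset M$ *$\alpha$-trivial* if $\alpha$ vanishes on a neighbourhood of $K$. For $S\subset\mathbb R$, write $S^{+k}=S+\dots+S$ with $k$ terms.

**Theorem B.** *In every rank, the following are equivalent.*

1. *$\alpha$ is quasi-Lyapunov.*
2. *An equivariant Lyapunov map exists and $R$ is $\alpha$-trivial.*
3. *There is an equivariant Lyapunov map $f$ such that $f(\hat R)^{+(r-1)}$ has empty interior. (This last condition is void if $r\le1$.)*

*If $M$ is closed and smooth and $\varphi$ is generated by a smooth field $X$, they are also equivalent to each of the following.*

4. *$\alpha$ contains a smooth closed form $\omega$ with $\omega(X)<0$ wherever $\omega\ne0$.*
5. *$\alpha$ contains a smooth Lyapunov 1-form for $R$.*

**Theorem C.** *Every smooth closed 1-form on a closed manifold is exact on a neighbourhood of its zero set.*

Theorems A and B answer Marty's question. The equivalence of B(1) and B(5) needs neither hypothesis of [FKLZ2]. Theorem C shows that the exactness axiom for smooth Lyapunov 1-forms is always redundant. The implication B(1)⇒B(2) is essentially Marty's; we reprove it because we need additional properties. We do not decide whether $F$ in A(2) can be smooth in dimension 3.

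Section 3 is inspired by two earlier arguments. One is Feng and Xiong's difference-set argument [FX] for the $\alpha\beta$-sets of Katznelson [K]. The other is the study of sums of continua by Banakh, Jabłońska and Jabłoński [BJJ].

## 2. Preliminaries

Let $K\subset M$ be compact. It is $\alpha$-trivial exactly when it has a *sheet*: a compact set $U_0\subset\hat M$ with pairwise disjoint translates and $\hat K\subset\Gamma\cdot\operatorname{int}U_0$. The distances between these translates are bounded below.

**Lemma 1.** *$K$ is $\alpha$-trivial if and only if all connected components of $\hat K$ are compact.*

*Proof.* If there is a sheet, each component lies in one of its translates.

Conversely, no nonzero element of $\Gamma$ preserves a compact component. So such a component, and a small neighbourhood of it, is disjoint from its translates. In a locally compact Hausdorff space, a compact component has arbitrarily small compact open neighbourhoods. Hence $K$ is covered by relatively clopen sets over which $\pi$ has a section. Passing to a finite disjoint refinement gives a section over $K$. A small compact neighbourhood of its image is a sheet. ∎

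An *$\eta$-string* is a finite sequence with consecutive distances less than $\eta$. For $x,y\in\hat K$, write $x\approx y$ if they are joined by an $\eta$-string in $\hat K$ for every $\eta$. A connected subset of $\hat K$ lies in one $\approx$-class.

For fixed $\eta$, the classes of points joined by $\eta$-strings are the *$\eta$-components* of $\hat K$. They are clopen in $\hat K$ and are permuted by $\Gamma$.

**Lemma 2.** *The recurrence classes are the $\approx$-classes of $\hat R$. Any two points in one class are joined by $\varepsilon$-chains for every $\varepsilon$.*

*Proof.* Suppose $x,x'\in\hat R$ are $\varepsilon$-close. Moving the endpoint of a closed $\varepsilon$-chain at $x$ gives a $2\varepsilon$-chain to $x'$. Thus $x\approx y$ gives arbitrarily fine chains in both directions.

Conversely, closed $\varepsilon$-chains lie uniformly close to $\hat R$ as $\varepsilon\to0$. Otherwise, after deck translations, points of such chains would converge to a point outside $\hat R$, and that point would be recurrent. Since $\hat R$ is invariant, the arcs are also uniformly close to $\hat R$. Sampling the arcs of closed chains through $x$ and $y$ therefore gives arbitrarily fine strings in $\hat R$ from $x$ to $y$. In the remaining case, $x$ and $y$ lie on one orbit in $\hat R$, which is connected. ∎

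Let $f$ be equivariant and $Y\subset M$ compact. Call $(f,Y)$ a *descent pair* if:

- $f$ is non-increasing along the flow;
- $f(\varphi_tx)<f(x)$ for all $x\notin\hat Y$ and $t>0$;
- $f(\hat Y)$ has empty interior.

An orbit arc of positive duration on which $f$ is constant then lies in $\hat Y$.

**Lemma 3.** *Let $(f,Y)$ be a descent pair, and let $Q\subset\hat M$ be compact.*

*(a) Given $b>0$, if $\varepsilon$ is small, an $\varepsilon$-chain whose steps all start in $Q$ raises $f$ by at most $b$.*

*(b) Suppose $x_n$ is joined to $y_n$ by an $\varepsilon_n$-chain in $Q$, where $x_n\to x$, $y_n\to y$ and $\varepsilon_n\to0$. Then $f(y)\le f(x)$, with equality only if $x,y\in\hat Y$.*

*Proof.* If $a\notin f(\hat Y)$, then $\varphi_{[1,2]}(Q\cap\{f\le a\})$ is a compact subset of $\{f<a\}$. So, for small $\varepsilon$, every step starting in $Q\cap\{f\le a\}$ ends in $\{f<a\}$. Apply this to finitely many such $a$, chosen so that each interval $[s,s+b]$ with $s\in f(Q)$ contains one. This proves (a).

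For (b), apply (a) after deleting the first step, and again after deleting the last step. Passing to a subsequence gives $s,t\in[1,2]$ with
$$f(y)\le f(\varphi_sx)\le f(x),\qquad f(y)\le f(\varphi_{-t}y)\le f(x).$$
If $f(x)=f(y)$, then $f$ is constant on an arc starting at $x$ and on an arc ending at $y$. ∎

**Lemma 4.** *If $(f,Y)$ is a descent pair and $Y$ is $\alpha$-trivial, then $\alpha$ is quasi-Lyapunov.*

*Proof.* Take a sheet $U_0$ for $Y$. Call a step *slow* if its arc lies in $\Gamma\cdot\operatorname{int}U_0$, and *fast* otherwise. The pairs $(x,t)$ belonging to fast steps form a set that is compact modulo $\Gamma$. On this set $f(x)-f(\varphi_tx)$ is positive, hence at least some $2b>0$. For small $\varepsilon$, every fast step therefore lowers $f$ by at least $b$.

For small $\varepsilon$, the arcs of a run of consecutive slow steps lie in one translate of $U_0$. By Lemma 3(a) and equivariance, such a run raises $f$ by at most $b$. Every maximal run, except possibly the last, is followed by a fast step. So no $\varepsilon$-chain raises $f$ by more than $b$. ∎

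## 3. Unbounded connected subsets of a level set

**Lemma 5.** *Let $L$ be a Euclidean space of dimension $k\ge1$. Let $P\subset L$ be path connected, and suppose no nonzero linear form is bounded on $P$. Put $D=\sigma_1P+\dots+\sigma_\ell P$, where $\ell\ge k$ and $\sigma_i=\pm1$. Then every ball in $L$ is covered by $\nu=(2k+3)^k$ translates of $D$.*

*Proof.* We may assume that $\ell=k$ and $0\in P$. The convex hull of $P\cup-P$ lies in no half-space, so it is $L$. Given a ball, there is therefore a compact path connected set $P_0\subset P$ containing $0$ such that $\operatorname{conv}(P_0\cup-P_0)$ contains the ball.

Choose $u_1,\dots,u_k\in P_0$ maximising $|\det(u_1,\dots,u_k)|$. By Cramer's rule, $P_0\subset\Pi:=\sum_i[-1,1]u_i$. Hence $\Pi$ contains the ball.

Let $J=\bigoplus_i\mathbb Zu_i$, and join $0$ to $u_i$ by a path $\gamma_i$ in $P_0$. The formula
$$(t_1,\dots,t_k)\longmapsto\sum_i\sigma_i\gamma_i(t_i)$$
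defines a map $(\mathbb R/\mathbb Z)^k\to L/J$ that is an isomorphism on fundamental groups. It has degree $\pm1$, so it is onto. Thus every point of $\Pi$ has the form $d+j$ with $d\in D\cap k\Pi$ and $j\in J$. Necessarily $j\in(k+1)\Pi$, which leaves $\nu$ possibilities. ∎

Now suppose $L\subset V$. Let $V_0$ be the smallest rational subspace containing $L$, and put $\Gamma_0=\Gamma\cap V_0$.

**Lemma 6.** *For $D$ as in Lemma 5, there is a nonempty open set $\Omega\subset V_0$ such that $\Omega\subset\overline{D+n\Gamma_0}$ for every $n\ge1$.*

*Proof.* Consider the compact metrisable group $\Sigma=\varprojlim V_0/n\Gamma_0$ and the natural map $\iota:V_0\to\Sigma$. The closure of $L$ in each torus $V_0/n\Gamma_0$ is a subtorus. By minimality of $V_0$, it is the whole torus. So $\iota(L)$ is dense in $\Sigma$.

Put $\Delta=\overline{\iota(D)}$. By Lemma 5, the image of the ball of radius $j$ about $0$ in $L$ lies in $\bigcup_{i=1}^\nu(t_{ij}+\Delta)$ for suitable $t_{ij}\in\Sigma$. Pass to a subsequence along which each $t_{ij}$ converges to some $t_i$. The closed set $\bigcup_i(t_i+\Delta)$ then contains $\iota(L)$, so it equals $\Sigma$.

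Hence $\Delta$ has nonempty interior. Take $\Omega=\iota^{-1}(\operatorname{int}\Delta)$. ∎

**Proposition 7.** *Let $K\subset M$ be compact and not $\alpha$-trivial. Let $f$ be equivariant and constant on the connected components of $\hat K$.*

*(a) Then $r\ge2$, and $f(\hat K)^{+(r-1)}$ has nonempty interior.*

*(b) If $r\le3$ or $\dim M\le2$, there are points $x\approx y$ in $\hat K$ with $f(x)\ne f(y)$.*

*Proof.* A partition of unity gives a continuous map $h:\hat M\to V$ with $h(gx)=h(x)+g$. It is proper, and $f-\alpha\circ h$ is bounded.

By Lemma 1, $\hat K$ has a noncompact component $C$. Let $L$ be the common kernel of the linear forms that are bounded on $h(C)$. The unbounded set $h(C)$ lies within bounded distance of $L$, and $\alpha$ is bounded on it. Thus
$$L\subset\ker\alpha,\qquad 1\le k:=\dim L\le r-1.$$
Let $P$ be the open $1$-neighbourhood in $L$ of the orthogonal projection of $h(C)$. It satisfies the hypotheses of Lemma 5 and lies within bounded distance of $h(C)$. Also $\alpha|_{V_0}\ne0$, since $\alpha$ is injective on $\Gamma_0\neq0$.

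*Proof of (a).* Put $\ell=r-1$ and $D=P+\dots+P$ with $\ell$ terms. Take $\Omega$ from Lemma 6. Any $z\in\Omega$ is a limit
$$z=\lim_j\,(p_{1j}+\dots+p_{\ell j}+g_j),\qquad p_{ij}\in P,\ g_j\in\Gamma.$$
In particular $\alpha(g_j)\to\alpha(z)$.

Write $g_j=\sum_i g_{ij}$ with $g_{ij}\in\Gamma$ and all $p_{ij}+g_{ij}$ bounded. To do so, choose the first $\ell-1$ terms this way; the last is then automatically bounded. Choose $x_{ij}\in C$ with $h(x_{ij})-p_{ij}$ bounded. Along a subsequence, $g_{ij}x_{ij}\to x_i\in\hat K$, and
$$\sum_i f(x_i)=\ell f(C)+\alpha(z).$$
So $f(\hat K)^{+\ell}$ contains the open set $\ell f(C)+\alpha(\Omega)$.

*Proof of (b) when $r\le3$.* Now $k\le2$, so Lemma 6 applies to $D=P-P$. Fix $z\in\Omega$ with $\alpha(z)\ne0$.

Let $C_\eta$ be the $\eta$-component containing $C$, and let $G_\eta\subset\Gamma$ be its stabiliser. A compact set meets only finitely many $\eta$-components, so $G_\eta$ acts cocompactly on $C_\eta$. Hence $h(C)$ lies within bounded distance of $G_\eta$. The span of $G_\eta$ therefore contains $L$, and so contains $V_0$. It follows that $n\Gamma_0\subset G_\eta$ for some $n\ge1$.

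By Lemma 6, there are $x_\eta,y_\eta\in C$ and $g_\eta\in G_\eta$ with
$$|h(g_\eta y_\eta)-h(x_\eta)|\le B,\qquad|\alpha(g_\eta)-\alpha(z)|<\eta,$$
where $B$ does not depend on $\eta$. The points $x_\eta$ and $g_\eta y_\eta$ lie in one $\eta$-component, and their $f$-values differ by $\alpha(g_\eta)$.

Translate each pair so that its first point lies in a fixed compact set. The second points then also lie in a compact set. A limit as $\eta\to0$ gives $x\approx y$ with $f(y)-f(x)=\alpha(z)\neq0$.

*Proof of (b) when $\dim M\le2$.* By (a) we may assume that $M$ is a surface. The continuum $K'=\overline{\pi(C)}$ is not $\alpha$-trivial. Triangulate $M$. Let $N_j$ be the union of the closed triangles of the $j$-th barycentric subdivision that meet $K'$. These are connected neighbourhoods decreasing to $K'$. The images $H_j$ of $H_1(N_j;\mathbb Z)$ in $H_1(M;\mathbb Z)$ decrease, and $\alpha$ is nonzero on each.

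The group $H^2(M,N_j;\mathbb Z)$ is generated by triangles. Each defining relation involves one or two triangles, with coefficients $\pm1$. So this group is a sum of copies of $\mathbb Z$ and $\mathbb Z/2$. By universal coefficients, the torsion of $H_1(M,N_j;\mathbb Z)$ is killed by $2$. The same holds for its subgroup $H_1(M;\mathbb Z)/H_j$.

Choose $H_{j_0}$ of minimal rank and $a\in H_{j_0}$ with $\alpha(a)\ne0$. Then $a$ is torsion modulo every $H_j$, so $2a\in H_j$ for all $j$. Represent $2a$ by loops in $N_j$ based at a fixed point of $K'$, and lift them. This gives $x\approx gx$ with $\alpha(g)=2\alpha(a)\ne0$. ∎

**Proof of Theorem C.** Let $\alpha=[\omega]$, let $K$ be the zero set of $\omega$, and write $\pi^*\omega=df$. By Sard's theorem $f(\hat K)$ is null, so $f$ is constant on the components of $\hat K$. For every $k\ge1$, the set $f(\hat K)^{+k}$ is the set of critical values of
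$$(x_1,\dots,x_k)\longmapsto f(x_1)+\dots+f(x_k)$$
on $\hat M^k$. So it is null too. By Proposition 7(a), $K$ is $\alpha$-trivial. ∎

## 4. The equivalences

**Proposition 8.** *If $\alpha$ is quasi-Lyapunov, then $R$ is $\alpha$-trivial, and there is an equivariant Lyapunov map $f$ with $f(\hat R)^{+k}$ null for all $k\ge1$. In the smooth case, $f$ can be chosen smooth, with $df=0$ on $\hat R$ and $Xf<0$ elsewhere.*

*Proof.* **Step 1: a graph.** Take a finite cover of $M$ by small open sets, and lift it to a $\Gamma$-invariant cover of $\hat M$ of mesh $\delta$. Its members are the vertices of a directed graph. Draw an arrow $U\to U'$ if $\varphi_t(U)$ meets $U'$ for some $t\in[1,2]$. There are finitely many arrows modulo $\Gamma$. Uniform continuity and Lebesgue's number lemma give two facts.

(i) A directed path from $U$ to $U'$ gives an $\varepsilon(\delta)$-chain from any point of $U$ to any point of $U'$, where $\varepsilon(\delta)\to0$ as $\delta\to0$.

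(ii) If $x\in U$ is joined to $y\in U'$ by arbitrarily fine chains, there is a directed path from $U$ to $U'$.

A *potential* is an equivariant real function $u$ on the vertices that is non-increasing along arrows. Potentials exist for small $\delta$. Indeed, fix an equivariant function on $\hat M$, and let $u(U)$ be its supremum over $U$ and all vertices reachable from $U$. This is finite by (i), since $\alpha$ is quasi-Lyapunov.

(iii) If $U\ne U'$ and there is no path from $U'$ to $U$, some potential separates $U$ and $U'$.

To prove (iii), suppose $u(U)=u(U')$. Call an arrow *tight* if $u$ is equal at its ends. Let $\mathcal A$ consist of the translates of $U'$ and all vertices reachable from them by tight arrows. If $U$ equals $gU'$ or is reached from it by tight arrows, then $\alpha(g)=0$, so $g=0$. Hence $U\notin\mathcal A$. No arrow leaving $\mathcal A$ is tight, and the drop in $u$ along non-tight arrows is bounded below. So $u-s\mathbf 1_{\mathcal A}$ is the required potential for small $s>0$.

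**Step 2: functions from potentials.** Take an invariant partition of unity $(\rho_U)$ with $\operatorname{supp}\rho_U\subset U$, smooth in the smooth case. Put
$$w=\sum_Uu(U)\rho_U,\qquad F_u=\int_0^1w\circ\varphi_s\,ds.$$
The function $F_u$ is equivariant. Its derivative along the flow is $\dot F_u=w\circ\varphi_1-w\le0$.

By (ii) and Lemma 2, $u$ has one value on all vertices meeting a given recurrence class. Thus $w$ is constant on each class and locally constant near $\hat R$. Since $\hat R$ is invariant, $F_u=w$ near $\hat R$. In particular, loops in some neighbourhood of $R$ have period zero, so $R$ is $\alpha$-trivial.

For sufficiently fine covers, (i) and (iii) give two separation properties.

(iv) Points in distinct recurrence classes are separated by some $F_u$.

(v) For every $x\notin\hat R$, some $F_u$ has $\dot F_u(x)<0$.

For (v), choose $U,U'$ with $\rho_U(x)>0$ and $\rho_{U'}(\varphi_1x)>0$. There is an arrow $U\to U'$, and for small $\delta$ there is no path back. Apply (iii).

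**Step 3: a Baire argument.** Let $\mathcal F$ be the convex hull of all the $F_u$, over all covers. Let $\overline{\mathcal F}$ be its closure in the uniform topology, or in the $C^\infty$ topology in the smooth case. Equivariant functions differ by functions on $M$, so $\overline{\mathcal F}$ is completely metrisable. Its members are non-increasing along the flow and constant on recurrence classes. In the smooth case their differentials vanish on $\hat R$. Members of $\mathcal F$ take finitely many values on each compact subset of $\hat R$.

Each of the following conditions is open in $\overline{\mathcal F}$, and we check that each is dense.

- *Given a compact set $A\subset\hat M\setminus\hat R$ and $t>0$: $F\circ\varphi_t<F$ on $A$ (in the smooth case, $XF<0$ on $A$).* By (v), a finite average $F_0\in\mathcal F$ has $\dot F_0<0$ on $A$. Use $(1-s)F+sF_0$ with $s>0$ small.
- *Given compact sets $A,A'\subset\hat R$ on which some $F_0\in\mathcal F$ takes two different constant values: $F(A)\cap F(A')=\emptyset$.* For $F\in\mathcal F$, the function $(1-s)F+sF_0$ satisfies this for all but finitely many $s$.
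- *Given a compact set $A\subset\hat R$ and $k,j\ge1$: the measure of $F(A)^{+k}$ is less than $1/j$.* This holds on all of $\mathcal F$.

By (iv) and second countability, countably many of these conditions imply all the required properties. Baire's theorem gives $f$. ∎

**Proof of Theorem B.** Proposition 8 gives (1)⇒(3) and (1)⇒(5). The implication (5)⇒(4) is immediate.

(3)⇒(2). By Lemma 2, $f$ is constant on the components of $\hat R$. Apply Proposition 7(a).

(2)⇒(1). Let $f$ be an equivariant Lyapunov map, let $U_0$ be a sheet for $R$, and put $R_0=\hat R\cap U_0$. The translates of $R_0$ are uniformly separated. In a compact metric space the $\approx$-classes are the connected components. So, by Lemma 2, the fibres of $f|_{R_0}$ are the components of $R_0$.

The map $f|_{R_0}$ is closed and has connected fibres. Hence the preimage of an interval contained in $f(R_0)$ is connected, and the interval must be a point. Thus $f(R_0)$ is nowhere dense. By Baire's theorem, $f(\hat R)=f(R_0)+\alpha(\Gamma)$ has empty interior. So $(f,R)$ is a descent pair, and Lemma 4 applies.

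(4)⇒(1). Write $\pi^*\omega=df$, and let $Y$ be the zero set of $\omega$. By Sard's theorem, $(f,Y)$ is a descent pair. By Theorem C, $Y$ is $\alpha$-trivial. Apply Lemma 4. ∎

**Proof of Theorem A(1).** By Lemma 2, an equivariant Lyapunov map is constant on the $\approx$-classes of $\hat R$. Proposition 7(b) then shows that $R$ is $\alpha$-trivial. Theorem B now gives both implications. ∎

## 5. A continuum in rank at least four

From now on $r\ge4$. Let $\overline\Gamma=\varprojlim\Gamma/n\Gamma$ be the profinite completion. The group $\Gamma$ acts diagonally by translations on $V\times\overline\Gamma$.

The *grid* in $\mathbb R^d$ is the set of points with at most one non-integer coordinate. We use the following elementary fact.

**(G)** Every path starting at $0$ is pointwise within sup-distance $1$ of a grid path starting at $0$.

To see this, subdivide the path into pieces of diameter at most $1/2$. Round the subdivision points to $\mathbb Z^d$, and join successive rounded points by changing one coordinate at a time.

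**Lemma 9.** *There is a closed $\Gamma$-invariant set $E\subset V\times\overline\Gamma$ such that:*

*(a) for $(v,c),(v',c')\in E$, we have $\alpha(v)=\alpha(v')$ if and only if $c=c'$;*

*(b) the set $\{v:(v,0)\in E\}$ contains paths from $0$ to arbitrarily distant points.*

*Proof.* Put $W=\ker\alpha\subset V$ and $m=\dim W=r-1\ge3$. Write $\|\cdot\|$ for the distance to $0$ in $\mathbb R/\mathbb Z$. A rational form $\xi\in\operatorname{Hom}(\Gamma,\mathbb Q)$, taken modulo $1$, extends to a continuous character $\bar\xi:\overline\Gamma\to\mathbb R/\mathbb Z$. These characters separate points.

**Construction.** Label each integer $n\ge1$ either by a number $\lambda\in\mathbb Q$ or by a rational form $\xi$, so that every label occurs infinitely often. Starting from $b_0=1$, we choose numbers $b_n>0$ and tuples of rational forms
$$A_n=(\xi_{n,1},\dots,\xi_{n,m}):V\to\mathbb R^m,$$
where $\mathbb R^m$ has the sup norm. We require:

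- $A_n|_W$ is invertible and has operator norm less than $\min\{1/n,\,1/(10b_{n-1})\}$;
- if $n$ has label $\lambda$, each $\xi_{n,k}$ is within $1/n$ of $\lambda\alpha$;
- if $n$ has label $\xi$, each $\xi_{n,k}$ lies in $\xi+\operatorname{Hom}(\Gamma,\mathbb Z)$.

For a label $\lambda$, this is possible because rational forms are dense and $\alpha|_W=0$. For a label $\xi$, it is possible by Kronecker's theorem: since $W\cap\Gamma=0$, the restrictions of integral forms are dense in $W^*$. After choosing $A_n$, let $b_n$ be $b_{n-1}$ plus the operator norm of $(A_n|_W)^{-1}$.

Let $E$ be the set of $(v,c)$ such that, for every $n$,
$$\|\xi_{n,k}(v)-\bar\xi_{n,k}(c)\|\le\tfrac1{10}\quad\text{for all but at most one }k.\tag{$E_n$}$$
This set is closed and invariant.

**Proof of (a).** Take two points of $E$. Since $m\ge3$, for each $n$ some index $k$ is exceptional for neither point. For this index,
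$$\|\xi_{n,k}(v-v')-\bar\xi_{n,k}(c-c')\|\le\tfrac15.$$

Suppose $c=c'$. Letting $n\to\infty$ through the integers labelled $\lambda$ gives $\|\lambda\alpha(v-v')\|\le1/5$. This holds for all rational $\lambda$, so $\alpha(v-v')=0$.

Suppose $v-v'\in W$. Letting $n\to\infty$ through the integers labelled $\xi$ gives $\|\bar\xi(c-c')\|\le1/5$ for every $\xi$. These values form a subgroup of $\mathbb R/\mathbb Z$, and the bound forces it to be trivial. So $c=c'$.

**Proof of (b).** Let $W_n$ be the set of $w\in W$ for which $(w,0)$ satisfies $(E_1),\dots,(E_n)$. We claim that every path in $W$ starting at $0$ is pointwise within $b_n$ of a path in $W_n$ starting at $0$. This is clear for $W_0=W$.

For the inductive step, use (G) to approximate the path by a path $\gamma$ in $W$ with $A_n\gamma$ in the grid. The error is at most $b_n-b_{n-1}$. Then approximate $\gamma$ within $b_{n-1}$ by a path $\gamma'$ in $W_{n-1}$. The path $A_n\gamma'$ is within $1/10$ of the grid, so $\gamma'$ lies in $W_n$. This proves the claim.

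Given $\rho>0$, take $n\ge10\rho$. By the claim, there is a path in $W_n$ from $0$ to the sphere of radius $\rho$; stop it when it first reaches that sphere. For $j>n$, condition $(E_j)$ holds for $(w,0)$ whenever $w\in W$ and $|w|\le\rho$. So this path satisfies all the conditions. ∎

**A one-dimensional model.** Choose a basis of $\Gamma$, and let $\mathcal G\subset V$ be the corresponding grid. Put
$$E'=\{(y,c)\in\mathcal G\times\overline\Gamma:\ |y-v|_\infty\le1\text{ for some }v\text{ with }(v,c)\in E\}.$$
This set is closed and invariant. By Lemma 9(a), the formula $f(y,c)=\alpha(v)$ defines an equivariant function on $E'$ with the same fibres as the coordinate $c$. It is continuous because it is locally bounded and has closed graph. By Lemma 9(b) and (G), the component of $(0,0)$ in $E'$ is noncompact.

Let $\Lambda$ be the component of the compact space $E'/\Gamma$ containing the image of $(0,0)$. Let $\hat\Lambda\subset E'$ be its preimage. Then $\hat\Lambda$ has a noncompact component, and $\Lambda$ is a subcontinuum of the inverse limit of the finite graphs $\mathcal G/n!\,\Gamma$.

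Call a continuum $K\subset M$ *wild* if it is not $\alpha$-trivial and there are equivariant maps $f:\hat K\to\mathbb R$ and $c:\hat K\to\overline\Gamma$ with the same fibres.

Suppose $j:\hat\Lambda\to\hat M$ is equivariant and $f$ is constant on the fibres of $j$. Then $K=\pi j(\hat\Lambda)$ is wild. Indeed, $j$ is proper with image $\hat K$. So $f$ and $c$ descend continuously to $\hat K$, and $\hat K$ has a noncompact component.

**Lemma 10.** *If $K$ is wild, the fibres of $f$ are the $\approx$-classes of $\hat K$, and $f(\hat K)$ is null.*

*Proof.* Each reduction of $c$ modulo $n$ is constant on sufficiently fine strings. So $x\approx y$ implies $c(x)=c(y)$.

Conversely, fix $\eta$. The projections of the $\eta$-components are open in $K$, and any two are equal or disjoint. Since $K$ is connected, $\Gamma$ acts transitively on the $\eta$-components. They are therefore the fibres of an equivariant locally constant map $\kappa:\hat K\to\Gamma/G$, for some subgroup $G$.

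For each $n$, the map $\kappa-c$ with values in $\Gamma/(G+n\Gamma)$ descends to $K$, so it is constant. Thus $c(x)=c(y)$ implies
$$\kappa(x)-\kappa(y)\in\bigcap_n n(\Gamma/G)=0.$$
Since $\eta$ was arbitrary, $x\approx y$.

Suppose finally that $f(Q)$ has positive measure for some compact $Q\subset\hat K$. By Steinhaus's theorem, $f(Q)-f(Q)$ contains an interval $(-2a,2a)$ with $a>0$. Since $\alpha(n!\,\Gamma)$ is dense, we can choose $g_n\in n!\,\Gamma$ with $\alpha(g_n)\to a$. For large $n$, choose $x_n,y_n\in Q$ with $f(x_n)=f(g_ny_n)$. Then $c(x_n)=c(y_n)+g_n$. A subsequential limit gives $c(x)=c(y)$ and $f(x)-f(y)=a$, a contradiction. ∎

## 6. Proof of Theorem A(2)

We construct flows that fix a wild continuum $K$ pointwise. For such a flow $K\subset R$. So $R$ is not $\alpha$-trivial, and by Proposition 8 the class $\alpha$ is not quasi-Lyapunov.

**Lemma 11.** *Let $O\subset M$ be open. Let $(B_i)$ be a family of compact smooth domains in $O$, locally finite in $O$, with boundaries in general position. Let $f_0$ be equivariant on $\hat M$. There are an equivariant function $F$ on $\hat M$ and a smooth vector field $X_0$ on $O$ such that:*

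*(a) $F$ is smooth on $\hat O$ and equals $f_0$ elsewhere;*

*(b) $X_0$ points strictly into each $B_i$ along $\partial B_i$;*

*(c) the zero set $Z$ of $X_0$ is discrete, and $X_0F<0$ on $\hat O\setminus\hat Z$.*

*Moreover, given a null set $S\subset\mathbb R$, any such $F$ can be modified in an arbitrarily small neighbourhood of $\hat Z$, keeping (a)–(c), so that it is injective on $\hat Z$ and $F(\hat Z)\cap S=\emptyset$.*

*Proof.* Smooth $f_0$ over $O$, with error tending to zero at $M\setminus O$. At each point, the inward conormals of the boundaries through that point are linearly independent. So a partition of unity gives a vector field $X_1$ on $O$ satisfying (b).

Take thin bicollars of the $\partial B_i$, still locally finite in $O$, each with a coordinate that decreases along $X_1$. Let $\theta_i$ be a smooth function that is non-decreasing in this coordinate on the bicollar, equals $-2^{-i}$ on the rest of $B_i$, and vanishes elsewhere. Then $X_1\theta_i\le0$ everywhere. Make $\theta_i$ so steep at $\partial B_i$ that $X_1(f_0+\theta_i)<0$ there.

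The function $F=f_0+\sum_i\theta_i\circ\pi$ satisfies (a), and $X_1F<0$ on every boundary. Perturb it by a function on $O$ that is small in the strong Whitney topology. We can keep both properties and make the zeros of $dF$ in $O$ nondegenerate.

Choose a smooth function $\lambda:O\to[0,1]$ that equals $1$ on all the boundaries and is supported in $\{X_1F<0\}$. Then
$$X_0=\lambda X_1-(1-\lambda)\nabla F$$
satisfies (b) and (c).

For the last assertion, add small multiples of disjointly supported bump functions, each equal to $1$ near one point of $Z$. Sufficiently small coefficients tending to zero preserve (a) and (c). Choose them successively. At each stage only a null set of values is forbidden. Distinct lifts of one zero have distinct values because $\alpha$ is injective on $\Gamma$. ∎

### What must be checked

Each construction below gives a wild continuum $K$, a smooth field $X$ and an equivariant function $F$ with the following properties.

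- The zero set of $X$ is $Y=K\sqcup Z$, with $Z$ countable.
- $XF<0$ off $\hat Y$, and $F=f$ on $\hat K$.
- $F$ is injective on $\hat Z$, and $F(\hat Z)\cap F(\hat K)=\emptyset$.

By Lemma 10, $F(\hat Y)$ is null, so $(F,Y)$ is a descent pair. We will verify the following property.

**(∗)** If $x$ is joined to $y$ by arbitrarily fine chains, then $F(y)\le F(x)$, with equality only if $x,y\in\hat Y$.

The same conclusion plainly holds when $y=\varphi_tx$ with $t>0$. So (∗) gives $\hat R=\hat Y$. By Lemma 10, two points of $\hat Y$ with the same value of $F$ either coincide or are $\approx$-equivalent in $\hat K$. In both cases they lie in one recurrence class. Thus (∗) implies that $F$ is strongly Lyapunov.

### Construction for $\dim M\ge3$

Since $\hat M$ is connected, there is an equivariant map $\mathcal G\to\hat M$. It gives an equivariant map $\hat\Lambda\to\hat M$.

The induced map $\Lambda\to M$ is homotopic to an embedding, by the usual Menger–Nöbeling argument. Any map $\Lambda\to M$ can be approximated by one that factors through a finite graph with arbitrarily small fibres, and general position embeds that graph. So maps whose fibres have diameter less than a given number form an open dense set. By Baire's theorem, embeddings are dense, and close maps are homotopic.

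Lifting the homotopy gives an equivariant embedding $j:\hat\Lambda\to\hat M$, hence a wild continuum $K$. By Tietze's theorem, $f$ extends to an equivariant function $f_0$ on $\hat M$.

Cover $O=M\setminus K$ by the interiors of a locally finite family of small closed balls $B_i$ with
$$\operatorname{diam}B_i\le\operatorname{dist}(B_i,K).$$
Choose the radii generically, so that the boundaries are in general position. Apply Lemma 11 with $S=f(\hat K)$. Multiply $X_0$ by a positive function that decays sufficiently fast at $K$. The product extends by zero to a smooth field $X$ on $M$.

*Verification of (∗).* Suppose $x\notin\hat K$. Then $x$ lies in a lift of some $B_i$. The flow maps this ball into its interior for positive times, so fine chains from $x$ stay in it. Lemma 3(b) gives (∗).

Suppose $x\in\hat K$. For $\delta>0$ put
$$T_\delta=K\cup\bigcup\{B_i:\operatorname{dist}(B_i,K)\le\delta\}.$$
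This is a compact neighbourhood of $K$ lying within distance $2\delta$ of $K$. The flow maps it into its interior for positive times. So sufficiently fine chains from $x$ stay within $2\delta$ of $\hat K$. Since $K$ consists of fixed points, their steps become uniformly short as $\delta,\varepsilon\to0$. Hence $y\in\hat K$ and $x\approx y$. By Lemma 10, $F(x)=F(y)$.

### Construction with smooth $F$ for $\dim M\ge4$

Let $H\subset M$ be a smooth regular neighbourhood of an embedded wedge of circles generating $\Gamma$, and put $N=\partial H$. By general position, $N$ is connected and $\pi_1N\to\Gamma$ is onto. Since $\dim N\ge3$, we can repeat this inside $N$. We obtain a closed two-sided hypersurface $N'\subset N$ whose preimage $\hat N'$ is connected. Fix a bicollar $N'\times\mathbb R\subset N$.

Choose an equivariant map $j_0:\hat\Lambda\to\hat N'$ and a smooth equivariant function $u$ on $\hat N'$. Define
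$$j=(j_0,\ f-u\circ j_0):\hat\Lambda\to\hat N'\times\mathbb R\subset\hat N.$$
The second coordinate is invariant, hence bounded. Using a cutoff, choose a smooth equivariant function $F_N$ on $\hat N$ that equals $u(y)+s$ at all points $(y,s)$ in the image of $j$. Then $F_N\circ j=f$. So $K=\pi j(\hat\Lambda)\subset N$ is wild, with associated function $F_N|_{\hat K}$.

Apply Lemma 11 with $O=M$, to the family consisting of $H$ and finitely many generic small balls $B_i$ whose interiors cover $M$. The flow of $X_0$ gives a bicollar $N\times[-\delta_0,\delta_0]$ with coordinate $\tau$, on which $X_0=-\partial_\tau$. Extend $\tau$ by the constants $\pm\delta_0$ on the two sides.

Choose a bump function $\beta$ supported in $[-\delta_0/3,\delta_0/3]$ with $\beta(0)=1$. Choose a smooth non-decreasing function $\theta$ that is the identity on this interval and constant near each of $\pm\delta_0$. Replace $F$ by
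$$F+\beta(\tau)\,(F_N-F|_{\hat N})+a\,\theta(\tau).$$
For large $a$, the sum of the added terms is non-increasing along $X_0$. The new $F$ is smooth, satisfies Lemma 11(c), and equals $F_N$ on $\hat N$. Now apply the last assertion of Lemma 11 with $S=F_N(\hat K)$, away from $N$.

Finally, put $X=\rho X_0$, where $\rho\ge0$ is smooth and vanishes exactly on $K$.

*Verification of (∗).* Fix $\delta<\delta_0/3$. Take an $\varepsilon$-chain from $x$ to $y$, with $\varepsilon<\delta$ sufficiently small in terms of $\delta$.

The flow maps each of the sets $\{\tau\le\delta\}$ and $\{\tau\le-\delta\}$ into its interior. So the points of the chain form three consecutive, possibly empty, blocks, on which respectively
$$\tau>\delta,\qquad-\delta<\tau\le\delta,\qquad\tau\le-\delta.$$
Also, $\varphi_{[1,2]}(B_i\cap\{|\tau|\ge\delta\})$ is a compact subset of $\operatorname{int}B_i$. So the first block lies in one lifted ball containing $x$, and the last block lies in one lifted ball containing $y$.

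In the bicollar we have $\dot\tau=-\rho$. A step between two points of the middle block therefore has $\int\rho\,dt\le3\delta$ along its arc. That arc has length $O(\delta)$ and meets $\{\rho\le3\delta\}$. So, as $\delta\to0$, these steps become uniformly short and uniformly close to $\hat K$.

Let $\delta\to0$ along a sequence. If the middle block has at most one point infinitely often, the corresponding chains lie in a fixed compact set. Lemma 3(b) then gives (∗).

Otherwise, pass to a subsequence along which the first and last points of the middle block converge to points $p$ and $q$. This is possible because they stay in a compact set. By the preceding estimates, $p\approx q$ in $\hat K$. Apply Lemma 3(b) to the parts of the chain before and after the middle block; if such a part is empty, then $x=p$ or $y=q$ respectively. We obtain
$$F(x)\ge F(p)=F(q)\ge F(y),$$
with equality throughout only if $x,y\in\hat Y$. This proves (∗), and with it Theorem A(2). ∎
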